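\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ass}[prop]{Assumption}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\BC}{BC}
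\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gr}{gr}
\newcommand{\dR}{\mathrm{dR}}

\begin{document}
\title{Coherent cohomology of unitary Shimura varieties and the adjoint regulator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Oh's motivic action conjecture compares the metrics on the several degrees of coherent cohomology in which a Hecke eigensystem of irregular weight occurs. Assuming the existence of motives and Beilinson's conjectures, we prove the comparison of the top and bottom degrees for unitary groups of every rank and signature over every CM field, provided that no noncompact coroot takes the value $1$ or $2$ on the Harish-Chandra parameter. When the eigensystem occurs in two degrees, this is the whole conjecture. For generic representations of $\UU(2,1)$ over $\Q$ we prove it in all weights. No archimedean factor is left undetermined, and no $L$-value is assumed to be nonzero.
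\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A newform of weight one is seen twice in the coherent cohomology of a modular curve, and the sizes of the two rational classes differ by the logarithm of a Stark unit. Adapting the conjecture of Prasanna--Venkatesh \cite{PV}, Oh \cite{Oh} proposed that the adjoint regulator plays this role on every Shimura variety. We study his conjecture for unitary groups.

Let $E$ be a CM field with maximal totally real subfield $F$. Let $V$ be a Hermitian space of dimension $n$ over $E$, with arbitrary signatures, and put $G=\UU(V)$. Let $\Pi$ be an everywhere tempered cuspidal automorphic representation of $G$ whose base change to $\GL_n(\A_E)$ is cuspidal. Suppose that $\Pi_\infty$ is a nondegenerate limit of discrete series whose Harish-Chandra parameter $\lambda$ lies on $\delta\ge1$ walls. Then $2^\delta$ members of the $L$-packet of $\Pi_\infty$ contribute to the cohomology of one automorphic vector bundle, in the degrees from $i_{\min}$ to $i_{\max}=i_{\min}+\delta$. Let $\cH^i$ be the $\Pi_f$-isotypic part of this cohomology over $\Qb$, in the limit over all levels, with its $L^2$-metric. Let
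\[\cM=H^1_M((\Ad\Pi)_{\mathcal O_F},\Qb(1))\]
be the motivic cohomology of the adjoint motive, with the metric given by Beilinson's regulator.

\begin{conj*}[{Oh, \cite[Conjecture 1]{Oh}}]
There is an isometry of graded $\Qb$-vector spaces $\wedge^*\cM^*\otimes\cH^{i_{\min}}\cong\bigoplus_i\cH^i$.
\end{conj*}

Oh's main theorem treats $\Sp_4$ and $\SU(2,1)$ over $\Q$, where $\delta=1$. It assumes the existence of motives, Beilinson's conjectures, the Lapid--Mao conjecture and several conditions on $\Pi$, and it holds up to an archimedean integral that is not evaluated. Horawa--Prasanna \cite{HP} deduced a finer statement for $\GSp_4$ from the conjectures of Beilinson and Deligne, and Horawa \cite{Hor} studied Hilbert modular forms. We know of no earlier result for $n\ge4$.

\begin{mainthm}\label{thm1}
Assume the existence of motives and Beilinson's conjectures (Assumption \ref{hyp}). Suppose that one of the following holds:
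\begin{enumerate}
\item[(a)] $|\langle\lambda,\alpha^\vee\rangle|\notin\{1,2\}$ for every noncompact root $\alpha$;
\item[(b)] $F=\Q$, the signature of $V$ is $(2,1)$, and $\Pi_f$ is generic.
\end{enumerate}
Then there is a $G(\A_f)$-equivariant isometry of $\Qb$-vector spaces
\[\wedge^{\delta}\cM^*\otimes\cH^{i_{\min}}\cong\cH^{i_{\max}}.\]
In particular, the Conjecture holds for $\Pi$ if $\delta=1$.
\end{mainthm}

Case (a) does not require $G$ to be quasi-split, nor any member of the packet to be holomorphic or generic. Case (b) covers every weight, including the lowest one.

In fact we determine the two metrics separately, and for this only the critical case of Beilinson's conjectures is needed. Let $\Pi_{\min}$ and $\Pi_{\max}$ be the automorphic representations with finite part $\Pi_f$ that occur in the degrees $i_{\min}$ and $i_{\max}$. Let $Q(\Pi_{\min})$ and $Q(\Pi_{\max})$ be the squared Petersson norms of rational classes in them. Put
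\[R(\Pi)=\frac{|L^*(0,\Pi,\Ad)|}{\vol F^1H_{\dR}(\Ad\Pi)},\]
where $L^*$ denotes the leading Taylor coefficient.

\begin{mainthm}\label{thm2}
Assume the existence of motives and Deligne's conjecture, and suppose that \textup{(a)} or \textup{(b)} holds. Then, up to $\Qb^\times$,
\[Q(\Pi_{\min})\sim R(\Pi)\,x(\Pi),\qquad Q(\Pi_{\max})\sim R(\Pi)^{-1}x(\Pi),\]
where $x(\Pi)$ is the monomial \eqref{eq:e} in the periods of the motive of $\Pi$. In particular, $Q(\Pi_{\min})/Q(\Pi_{\max})\sim R(\Pi)^2$.
\end{mainthm}

Two normalizations deserve mention. We take the adjoint motive over $F$, and not over the reflex field, so that its $L$-function is $L(s,\Pi,\Ad)$. Also, the period formula displayed in \cite[Conjecture 2.15]{Oh} contains an extra factor $\pi^{i_{\min}-i_{\max}}$. For the algebraically normalized metrics of the Conjecture, Theorem \ref{thm2} says that this factor is absent.

\subsection{Moving off the walls}
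The arguments of \cite{Oh} and \cite{HP} compare a holomorphic form with a generic one, which is possible only in small rank. We use instead the embeddings $\UU(n-1)\subset\UU(n)\subset\UU(n+1)$. Restriction of coherent cohomology along such an embedding shifts each entry of the Harish-Chandra parameter by $\pm\frac12$. For a class of extreme degree, the shift can be arranged to leave all $\delta$ walls at once. The Ichino--Ikeda formula then compares $Q(\Pi_{\min})$ with $L(1,\Pi,\Ad)$, a central critical value, and the periods of a discrete series representation. The same step, repeated, computes these last periods.

The use of the Ichino--Ikeda formula to test a motivic action comes from \cite{PV}. In regular weight, restriction of coherent cohomology was developed by Harris \cite{H14} and by Harris--Kobayashi--Speh \cite{HKS}, who also introduced translation functors in this setting. Our induction on the rank is modeled on that of Grobner--Harris--Lin \cite{GHL}. The archimedean integral that we need was computed by Januszewski \cite{Jan} for discrete series of $\UU(n-1,1)$, by a different method. The auxiliary representations come from the method of Burger--Sarnak \cite{BS}, as used in \cite{HL,Zh}, and from Poincar\'e series as in \cite[\S16]{SV}.

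\subsection{Summary}
In \S\ref{s2} we define the periods and state the working hypothesis. Case (a) is proved in \S\ref{s3} and case (b) in \S\ref{s4}. Appendix \ref{app}, which is unconditional, evaluates the archimedean integral.

\subsection{Problems and questions}
We do not prove the Conjecture in full. Two cases remain.
\begin{enumerate}
\item For $\delta\ge2$ the intermediate degrees involve individual entries of the regulator matrix. Our method sees only its determinant.
\item Outside case (b), the values $1$ and $2$ in (a) are not treated. The value $2$ reduces to a period relation for discrete series (Remark \ref{rmk:two}). For the value $1$ the auxiliary representation is itself irregular, and we cannot prove in general that it exists.
\end{enumerate}

\subsection{Notation}
We view $\Qb$ inside $\C$, and $a\sim b$ means $a/b\in\Qb^\times$. We write $\A=\A_F$ and $[G]=G(F)\backslash G(\A)$, and $\eta$ is the quadratic character of $E/F$. For each real place $v$ we fix $E_v\cong\C$. All $L$-functions have center $\frac12$, and $\Lambda$ denotes the completed $L$-function. The letter $\pi$ always denotes the number.

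\section{Periods in coherent cohomology}\label{s2}

\subsection{$(\fp,K)$-cohomology}
A \emph{parameter} $\lambda$ of rank $n$ is a sequence $\lambda_1\ge\dots\ge\lambda_n$ in $\frac{n-1}2+\Z$, together with signs $\eps_1,\dots,\eps_n$, such that any two equal entries have opposite signs. A pair of equal entries is a \emph{tie}. Let $D_\lambda$ be the discrete series, or nondegenerate limit of discrete series, of the unitary group of $\sum\eps_i|z_i|^2$ with Harish-Chandra parameter $\lambda$ and positive roots $e_i-e_j$, $i<j$. Its complex conjugate is obtained by negating the $\lambda_i$ and reversing the order of both sequences.

A \emph{$(+-)$-gap} is a difference $\lambda_i-\lambda_{i+1}$ with $(\eps_i,\eps_{i+1})=(+,-)$, and a \emph{$(-+)$-gap} is defined likewise. We call $\lambda$ \emph{lower} if all $(-+)$-gaps are positive, and \emph{upper} if all $(+-)$-gaps are positive. Thus $\lambda$ is regular exactly when it is both. Complex conjugation exchanges the two kinds of gaps.

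Let $K$ be the standard maximal compact subgroup. The space $\fp_-$ is spanned by the matrix units $E_{ij}$ with $(\eps_i,\eps_j)=(-,+)$. Such a pair $(i,j)$ with $i<j$ is an \emph{inversion}. Let $q_\lambda$ be the number of inversions, and $\xi_\lambda\in\wedge^{q_\lambda}\fp_-$ the wedge of the corresponding $E_{ij}$; it is a highest weight vector for $K$. Let $\tau_\lambda$ be the minimal $K$-type of $D_\lambda$, of highest weight $\lambda+\rho_n-\rho_c$, and let $\sigma_\lambda$ be the $K$-type of highest weight $\lambda-\rho_c+\rho(\fp_+)$. Let $u_\lambda\in\tau_\lambda$ and $s_\lambda\in\sigma_\lambda$ be unit highest weight vectors.

For a $(\fg,K)$-module $Y$, the complex $C^\bullet(\sigma,Y)=\Hom_K(\sigma\otimes\wedge^\bullet\fp_-,Y)$ computes the $(\fp,K)$-cohomology of $Y\otimes\sigma^\vee$. We use two standard facts, from \cite[\S3]{BHR} and \cite{CO}.
\begin{enumerate}
\item[(C1)] The complex $C^\bullet(\sigma_\lambda,D_\lambda)$ is one-dimensional and lies in degree $q_\lambda$. It is spanned by a map $z_\lambda$ with $z_\lambda(s_\lambda\otimes\xi_\lambda)=u_\lambda$. For irreducible $\sigma\not\cong\sigma_\lambda$, the complex $C^\bullet(\sigma,D_\lambda)$ is exact.
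\item[(C2)] If $Y$ has finite length and no constituent of infinitesimal character $\lambda$, then $C^\bullet(\sigma_\lambda,Y)$ is exact.
\end{enumerate}
Exchanging the signs in a tie does not change $\sigma_\lambda$. Among the parameters obtained in this way, the lower one has the least degree and the upper one the greatest.

\subsection{Rational structures and metrics}
We call a cuspidal automorphic representation $\Pi$ of a unitary group \emph{good} if it is everywhere tempered and $\Pi_v=D_{\lambda_v}$ at each real place $v$. We call it lower, upper or regular if every $\lambda_v$ is.

We use the endoscopic classification \cite{Mok,KMSW} in the following form. A good $\Pi$ has multiplicity one. Its base change $\BC(\Pi)$ is an isobaric sum of distinct conjugate self-dual cuspidal representations, and is compatible with local base change at every place. If $\BC(\Pi)$ is cuspidal, every member of the global packet on $G$ is automorphic. Finally, a cuspidal representation that is supercuspidal at a split place has a cuspidal base change, again compatible at every place.

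The Shimura variety $X_G$ maps to a Siegel modular variety, so it carries an abelian scheme with an action of $E$, up to isogeny, over $\Qb$. Frames of the $E$-eigenspaces of its Hodge bundle form a $K_\C$-torsor, and this gives a $\Qb$-structure to each automorphic bundle $[\sigma^\vee]$. We pass from sections to automorphic forms by means of the analytic frames $2\pi i\,dz$, with a base point given by an orthogonal basis of $V$. This is the normalization in which rational modular forms have algebraic Fourier coefficients. Any other equivariant $\Qb$-structure on an irreducible bundle is a scalar multiple of this one, so the choice does not affect Theorem \ref{thm1}.

We give $[G]$ the \emph{Riemannian measure}. It comes from an invariant metric on the symmetric space that is algebraic on $\fg_{\Qb}$, the probability measure on $K$, and a measure on $G(\A_f)$ with rational values on compact open subgroups. By the Gauss--Bonnet theorem, it is $\pi^{\dim X_G}$ times the Tamagawa measure, up to $\Qb^\times$. For the same reason, the archimedean factor of the Tamagawa measure can be taken to be the Euler--Poincar\'e measure, for which formal degrees are rational.

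The rational structures have the following properties.
\begin{enumerate}
\item[(R1)] Serre duality is an algebraic multiple of integration against the Riemannian measure. Indeed, the Kodaira--Spencer isomorphism contributes $(2\pi i)^{\dim X_G}$, and the trace map contributes its inverse.
\item[(R2)] Let $L$ be a Hermitian line with signs $\eps_v(L)$. Let $\Omega_v\,dz_v$, for $v\mid\infty$, be algebraic eigendifferentials on its CM abelian variety. An automorphic form on $\UU(L)$ of weight $(k_v)$ is rational if and only if its values lie in $\Qb\cdot p(L,k)$, where
\[p(L,k)=\prod_v(\Omega_v/2\pi i)^{\eps_v(L)k_v}.\]
\item[(R3)] If $V=V'\oplus L$, then restriction to $\UU(V')\times\UU(L)$ is defined over $\Qb$.
\end{enumerate}
When $X_G$ is not compact, we use canonical extensions to toroidal compactifications. Their cohomology is computed by slowly increasing forms and that of the subcanonical extensions by rapidly decreasing forms; restriction and Serre duality are given by pullback and integration of such forms \cite{H90,H14}.

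By Su's theorem \cite{Su}, the cohomology of the canonical extension of $[\sigma^\vee]$ is that of $C^\bullet(\sigma,\mathcal A(G))$, where $\mathcal A(G)$ is the space of automorphic forms. The eigensystem of a good $\Pi$ is not Eisenstein, by the theorem of Jacquet--Shalika. Its generalized eigenspace is therefore cuspidal and semisimple, and by duality it is the same for the subcanonical extension. In particular, the $\Pi_f$-isotypic part is defined over $\Qb$.

Now let $\Pi$ be lower or upper. The isotypic part in degree $\sum_vq_{\lambda_v}$ is then one copy of $\Pi_f$. Evaluating cocycles at $\bigotimes_v(s_{\lambda_v}\otimes\xi_{\lambda_v})$, with $s_{\lambda_v}$ algebraic, identifies it with the space of $f\in\Pi$ whose archimedean component is $\bigotimes_vu_{\lambda_v}$. We call $f$ \emph{rational} if its class is defined over $\Qb$, and we put $Q(\Pi)=\|f\|^2$ for a rational $f\neq0$. The $L^2$-norm of the class is an algebraic multiple of $\|f\|$. We write $f^*\in\ov\Pi$ for the translate of $\bar f$ by an algebraic representative of the longest Weyl element of $K$; it is again a highest weight vector.

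\begin{lem}\label{lem:dual}
The period $Q(\Pi)$ is well defined up to $\Qb^\times$, and $Q(\Pi)Q(\ov\Pi)\sim1$.
\end{lem}
\begin{proof}
Irreducible admissible representations over $\Qb$ that are isomorphic over $\C$ are isomorphic over $\Qb$. Hence a $\Qb$-form of $\Pi_f$ is unique up to a scalar, and an invariant Hermitian form on it is proportional to a $\Qb$-valued one. This gives the first assertion. It also shows that, for rational $f$, some multiple $cf^*\ne0$ is rational. The bundles and degrees of $\Pi$ and $\ov\Pi$ are Serre dual, so (R1) gives $c\|f\|^2\sim1$. Thus $Q(\ov\Pi)\sim|c|^2\|f\|^2\sim Q(\Pi)^{-1}$.
\end{proof}

\subsection{The working hypothesis}
Motives have coefficients in $\Qb$. A pure motive $M$ over $E$ of weight $\mathsf w$ is \emph{polarized} if it is equipped with a perfect pairing $M\otimes M^c\to\Qb(-\mathsf w)$.

\begin{ass}[Working hypothesis]\label{hyp}\hfill
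\begin{enumerate}
\item \emph{Existence of motives.} For each good $\Pi$ on a unitary group for $E/F$ there is a polarized motive $M_\Pi$ over $E$, unique up to Tate twist, whose Galois representations and Hodge numbers correspond to $\BC(\Pi)$. The polarization descends $M_\Pi\otimes M_\Pi^\vee$ to the adjoint motive $\Ad\Pi$ over $F$.
\item \emph{Deligne's conjecture} \cite{Del} on critical values of motivic $L$-functions.
\item \emph{Beilinson's conjecture} for $\Ad\Pi$ at $s=0$, as in \cite[Conjecture 2.1.1]{PV}.
\end{enumerate}
\end{ass}
We regard (2) as the critical case of Beilinson's conjectures; it is also used in \cite{Oh}. Parts (1) and (2) are in force throughout \S\ref{s3} and \S\ref{s4}. Part (3) is used only to deduce Theorem \ref{thm1} from Theorem \ref{thm2}.

\section{Evidence I: Unitary groups of arbitrary signature}\label{s3}

\subsection{Hodge-linear algebra}
We first express the relevant $L$-values through one set of periods. These are variants of the quadratic periods used in regular weight in \cite{H13,GHL}.

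Let $M$ be polarized of weight $\mathsf w$, and let $v$ be a real place at which its Langlands parameter is $\bigoplus_i(z/\bar z)^{\lambda_{v,i}}$, up to a power of $|z|$. One of the two embeddings above $v$, the same for all $M$, gives the Hodge types $(\frac{\mathsf w}2+\lambda_{v,i},\frac{\mathsf w}2-\lambda_{v,i})$. Let $M_B$ and $M_{\dR}$ be the realizations at this embedding, as $\Qb$-vector spaces. The bilinear form
\[b(y,y')=(2\pi i)^{\mathsf w}\langle y,F_\infty y'\rangle\]
is nondegenerate and $\Qb$-valued on $M_B$, and distinct Hodge components are orthogonal for it. Let $m_p=\dim H^{p,\mathsf w-p}$. Let $B_p$ be the Gram determinant of $b$ on $H^{p,\mathsf w-p}$, in a basis that corresponds to a $\Qb$-basis of $\gr^pM_{\dR}$. Define
\[x_{v,i}=(2\pi)^{-p}|B_p|^{1/(2m_p)},\qquad p=\tfrac{\mathsf w}2+\lambda_{v,i}.\]
These numbers are well defined up to $\Qb^\times$, they agree on equal exponents, and they do not change under Tate twists. Duality inverts them. The products $\prod_{\lambda_{v,i}=a}x_{v,i}$ for a tensor product are computed from the products $x_{v,i}x'_{v,j}$, and the period of $\det M$ at $v$ is $\prod_ix_{v,i}$.

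\begin{prop}\label{prop:hodge}\hfill
\begin{enumerate}
\item If $\mathsf w$ is odd, every nonzero critical value satisfies
\[|\Lambda(\tfrac12+m,M)|\sim\prod_{v,i}x_{v,i}^{\sgn\lambda_{v,i}}.\]
\item If $M=M_\Pi$, then $\Lambda(1,\Pi,\Ad)\sim R(\Pi)\prod_{v,i}x_{v,i}^{\,n+1-2i}$. If $\Pi$ is regular, then $R(\Pi)\sim1$. In general, Beilinson's conjecture gives $\dim\cM=\delta$ and $R(\Pi)\sim\vol\cM$.
\item Let $N$ be the polarized motive of a Hecke character with integral exponents $k_v$. For every Hermitian line $L$ we have $|p(L,k)|^2\sim\prod_vx_v(N)^{\eps_v(L)}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We may assume that $\mathsf w=-1$. Deligne's period $c^+$ of the restriction of scalars of $M$ to $\Q$ is a product over $v$. The polarization identifies the factor at $v$ with the determinant of
\[M_B\otimes\C\longrightarrow(M_{\dR}/F^0\oplus(F^0)^\vee)\otimes\C,\qquad y\longmapsto\bigl(y,\ 2\pi i\,b(\,\cdot\,,y)\bigr).\]
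In the bases of the Hodge components chosen above, this determinant is $\prod_{p\ge0}(2\pi i)^{m_p}B_p$. Passing to a basis of $M_B$ multiplies it by $\prod_pB_p^{-1/2}$, up to $\Qb^\times$, because $b$ is algebraic on $M_B$. Hence
\[|c^+|\sim\prod_{v,i}(2\pi)^{\frac12+|\lambda_{v,i}|}\,x_{v,i}^{\sgn\lambda_{v,i}}.\]
The archimedean factor $\prod\Gamma_\C(\frac12+|\lambda_{v,i}|)$ cancels the power of $\pi$. Moving to $\frac12+m$ multiplies the period and the archimedean factor by opposite powers of $\pi$.

(2) At $v$, the infinite Frobenius acts on $\operatorname{End}(M_B)$ by $X\mapsto-X^*$, where $X^*$ is the adjoint for $b$. The archimedean Langlands parameter forces $b$ to be symmetric. The Deligne cohomology is the cokernel of
\[F^1H_{\dR}(\Ad\Pi)_v\longrightarrow\mathfrak{so}(b),\qquad X\longmapsto X-X^*.\]
For the trace form, the orthogonal complement of the image is $\bigoplus_p\mathfrak{so}(H^{p,\mathsf w-p})$, which has one dimension for each tie. The trace form is algebraic on the Betti structure of $\mathfrak{so}(b)$. Taking volumes in Beilinson's formula therefore gives $|L^*(0,\Pi,\Ad)|\sim\vol\cM\cdot\vol F^1$, as in \cite[\S2.2]{PV}. If there are no ties, then $s=0$ is critical, and the same formula with $\cM=0$ and $\vol\cM=1$ is Deligne's conjecture.

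The trace form pulls back to a rational multiple of $b\otimes b^{-1}$ on $F^1$, so
\[\vol F^1H_{\dR}(\Ad\Pi)\sim\prod_v\prod_{\lambda_{v,i}>\lambda_{v,j}}(2\pi)^{\lambda_{v,i}-\lambda_{v,j}}\,\frac{x_{v,i}}{x_{v,j}}.\]
The archimedean $L$-factor is
\begin{equation}\label{eq:gamma}
L_v(s,\Pi,\Ad)=\Gamma_\R(s+1)^n\prod_{i<j}\Gamma_\C(s+\lambda_{v,i}-\lambda_{v,j}).
\end{equation}
Its leading coefficient at $0$ cancels the power of $\pi$ in the volume. Tied indices have equal periods, so the functional equation gives the formula for $\Lambda(1,\Pi,\Ad)$.

(3) Let $\chi$ be a conjugate self-dual Hecke character with exponents $l_v\in\frac12+\Z$ such that $\eps_v(L)l_v\ge\frac32$. The value $\Lambda(\frac32,\chi)$ is critical and nonzero. The theorem of Damerell and Shimura \cite{Shi} says that it is $\prod_v(\Omega_v/\pi)^{2|l_v|}$ up to $\Qb^\times$. Comparing with (1) proves the assertion for $\chi$ in place of $N$. Every $N$ is a quotient of two such characters.
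\end{proof}

For a good lower $\Pi$, define
\begin{equation}\label{eq:e}
x(\Pi)=\prod_{v,i}x_{v,i}^{\,\eps_{v,i}},\qquad e(\Pi)=\frac{Q(\Pi)}{R(\Pi)\,x(\Pi)}.
\end{equation}
The formula for $x(\Pi)$ makes sense for every good $\Pi$, and ties contribute $1$ to it. We have $x(\ov\Pi)\sim x(\Pi)^{-1}$ and $R(\ov\Pi)\sim R(\Pi)$. By Lemma \ref{lem:dual}, Theorem \ref{thm2} is therefore the assertion
\begin{equation}\label{eq:goal}
e(\Pi_{\min})\sim1\qquad\text{and}\qquad e(\ov{\Pi_{\max}})\sim1.
\end{equation}
For regular $\Pi$ the same lemma gives $e(\ov\Pi)\sim e(\Pi)^{-1}$. For $n=1$ we have $e(\Pi)\sim1$, by (R2) and Proposition \ref{prop:hodge}(3).

\subsection{Adjoint $L$-values via cohomological period integrals}
Let $V=V'\oplus L$ with $L$ a line, and put $H=\UU(V')$.

\begin{defn}
Parameters $\lambda$ and $\lambda'$ of ranks $n$ and $n-1$ are \emph{linked} if $\lambda$ is lower and $\lambda'$ arises as follows. Delete either the first entry of $\lambda$, which must then have sign $+$, or the last entry, which must then have sign $-$. Keep the other signs, and put $\lambda'_j=\lambda_j+\eps_j/2$.
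\end{defn}
We keep the original indices for $\lambda'$. In passing from $\lambda$ to $\lambda'$, the $(+-)$-gaps grow by $1$ and the $(-+)$-gaps shrink by $1$. In particular $\lambda'$ is upper. The two parameters have the same inversions, and the highest weights of $\tau_\lambda$ and $\sigma_\lambda$ restrict to those of $\tau_{\lambda'}$ and $\sigma_{\lambda'}$.

\begin{prop}\label{prop:step}
Let $\Pi$ and $\Pi'$ be good representations of $G$ and $H$ whose parameters are linked at every real place. Suppose that one of them is regular, or that $n=3$. If the period $\cP(f,f')=\int_{[H]}f\,\ov{f'}$ does not vanish identically on $\Pi\times\Pi'$, then $e(\Pi)\,e(\ov{\Pi'})\sim1$.
\end{prop}
\begin{proof}
\emph{Step 1: the Ichino--Ikeda formula.} By \cite{BLZZ,BCZ}, for factorizable $f$ and $f'$, Tamagawa measures, and a large finite set $S$ of places,
\[\frac{|\cP(f,f')|^2}{\|f\|^2\|f'\|^2}=2^{-\beta}\prod_{i=1}^nL^S(i,\eta^i)\cdot\frac{L^S(\frac12,\BC(\Pi)\times\BC(\Pi')^\vee)}{L^S(1,\Pi,\Ad)L^S(1,\Pi',\Ad)}\prod_{v\in S}I_v.\]
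Here $\beta$ is an integer, and $I_v=\int_{H(F_v)}\langle hf_v,f_v\rangle\ov{\langle hf'_v,f'_v\rangle}\,dh$ with $f_v$ and $f'_v$ scaled to unit vectors. By hypothesis the central value is nonzero, and no $I_v$ vanishes identically.

Take $f$ and $f'$ with archimedean components $u_{\lambda_v}$ and $u_{\lambda'_v}$, such that $f$ and $f'^*$ are rational. Algebraic vectors are dense, so we can arrange that $I_v\ne0$ at every finite $v\in S$. These $I_v$ are algebraic; compare \cite[\S4]{H13}. Indeed, the Cartan decomposition and Casselman's theorem on matrix coefficients express $I_v$ through finitely many convergent series $\sum_{k\in\mathbb N^r}P(k)\alpha^k$, in which the polynomial $P$ and the exponents $\alpha$ are algebraic. At the real places, $I_v\in\Q^\times$ by Proposition \ref{prop:arch}. Thus $\cP(f,f')\neq0$.

Put $d=\dim X_G-\dim X_H$ and $t=[F:\Q]\,n(n+1)/2$. The product $\prod_iL^S(i,\eta^i)$ is $\sim\pi^t$. Linked parameters satisfy
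\begin{equation}\label{eq:signs}
\sgn(\lambda_i-\lambda'_j)=\sgn(j-i)\quad(i\ne j),\qquad\sgn(\lambda_j-\lambda'_j)=-\eps_j.
\end{equation}
Summing over the real places, we find
\[\sum_{v,i,j}|\lambda_{v,i}-\lambda'_{v,j}|=\sum_{v,\,i<j}(\lambda_{v,i}-\lambda_{v,j})+\sum_{v,\,i<j}(\lambda'_{v,i}-\lambda'_{v,j})+d.\]
With \eqref{eq:gamma}, this shows that the archimedean factor of the quotient of $L$-values is $\sim\pi^{t-d}$. Changing to Riemannian measures multiplies the left side of the formula by $\pi^{-d}$. So for Riemannian measures we obtain
\begin{equation}\label{eq:II}
\frac{|\cP(f,f')|^2}{Q(\Pi)Q(\ov{\Pi'})}\sim\frac{\Lambda(\frac12,\BC(\Pi)\times\BC(\Pi')^\vee)}{\Lambda(1,\Pi,\Ad)\Lambda(1,\Pi',\Ad)}.
\end{equation}

\emph{Step 2: the cup product.} Restrict the class of $f$ to $X_H$. Project it to the summand of the bundle given by the copy of $\sigma_{\lambda'}$ that $s_\lambda$ generates, and pair it with the class of $f'^*$ by Serre duality. The degrees match because $q_\lambda=q_{\lambda'}$. The map $z_{\lambda'}$ vanishes off the irreducible summand generated by $s_{\lambda'}\otimes\xi_{\lambda'}$. So by Schur's lemma and (R1), the pairing is a nonzero algebraic multiple of $\cP(f,f')$.

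The group $\UU(L)$ acts on our copy of $\sigma_{\lambda'}$ with weights $k_v=\sum_i\lambda_{v,i}-\sum_j\lambda'_{v,j}$. By (R2) and (R3), it follows that $\cP(f,f')\sim p(L,k)$. The $k_v$ are the exponents of $\det M_\Pi\otimes\det M_{\Pi'}^\vee$, so Proposition \ref{prop:hodge}(3) gives
\begin{equation}\label{eq:cup}
|\cP(f,f')|^2\sim\prod_v\Bigl(\prod_ix_{v,i}\Big/\prod_jx'_{v,j}\Bigr)^{\eps_v(L)}.
\end{equation}

\emph{Step 3: comparison.} By Proposition \ref{prop:hodge}(1), the numerator on the right of \eqref{eq:II} is
\[\prod_{v,i,j}(x_{v,i}/x'_{v,j})^{\sgn(\lambda_{v,i}-\lambda'_{v,j})}\]
up to $\Qb^\times$. By \eqref{eq:signs}, the exponent of $x_{v,i}$ here is $(n+1-2i)+\eps_v(L)-\eps_{v,i}$. Similarly, the exponent of $x'_{v,j}$ exceeds its exponent in $\Lambda(1,\Pi',\Ad)$ by $\eps_{v,j}-\eps_v(L)$. By Proposition \ref{prop:hodge}(2) and \eqref{eq:cup}, the right side of \eqref{eq:II} is therefore
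\[\sim\frac{|\cP(f,f')|^2}{R(\Pi)x(\Pi)\cdot R(\ov{\Pi'})x(\ov{\Pi'})}.\]
This is the assertion.
\end{proof}

\subsection{Auxiliary representations}

\begin{prop}\label{prop:exist}
For each real place $v$, let $\lambda_v$ and $\lambda'_v$ be linked parameters for $G(F_v)$ and $H(F_v)$.
\begin{enumerate}
\item Let $\Pi$ be good with parameter $\lambda$, and let $\lambda'$ be regular. Then $\cP\neq0$ on $\Pi\times\Pi'$ for some good $\Pi'$ with parameter $\lambda'$.
\item Let $\Pi'$ be good with parameter $\lambda'$, and let $\lambda$ be regular. Then $\cP\neq0$ on $\Pi\times\Pi'$ for some good $\Pi$ with parameter $\lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $S$ consist of the real places and one split finite place $v_0$. In case (1), let $Y$ be the restriction of $\Pi_S$ to $H(F_S)$, and put $D=D_{\lambda'}$. In case (2), let $Y$ be the unitary induction $\Ind_{H(F_S)}^{G(F_S)}\Pi'_S$, and put $D=D_\lambda$. The local integrals $I_v$ give the Plancherel decomposition of $Y$, and at a split place they are nonzero for every tempered pair \cite[\S\S6.2--6.4]{SV}. At the real places they are nonzero for $D$, by Proposition \ref{prop:arch}. Hence $Y$ weakly contains $D\otimes\varrho$ for some unitary supercuspidal $\varrho$ at $v_0$. We first show that $Y$ is weakly contained in a suitable space $\cL$ of automorphic functions.

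\emph{Case \textup{(1)}.} Let $\cL\subset L^2([H])$ be the closure of the space of restrictions of forms in $\Pi$. By weak approximation, the only $G(\A^S)$-invariant vectors in $L^2([G])$ are the constants. By the mean ergodic theorem, there are compactly supported probability measures $\mu_k$ on $G(\A^S)$ whose actions converge strongly to the projection onto the constants. We may take them left invariant under a fixed compact open subgroup.

Let $f\in\Pi$ and $h\in H(F_S)$. The $\mu_k$-averages of the function $g\mapsto f(gh)\ov{f(g)}$ are uniformly bounded and equicontinuous. So they converge pointwise to $\langle hf,f\rangle/\vol[G]$. Integrating over $[H]$ gives
\[\int\bigl\langle h\cdot(tf)|_{[H]},\,(tf)|_{[H]}\bigr\rangle\,d\mu_k(t)\longrightarrow\frac{\vol[H]}{\vol[G]}\langle hf,f\rangle.\]
Thus $Y$ is weakly contained in $\cL$.

\emph{Case \textup{(2)}.} Let $\phi$ be a smooth factorizable vector in $\Ind_{H(\A)}^{G(\A)}\Pi'$ with compact support modulo $H(\A)$. View it as a function on $H(F)\backslash G(\A)$, and put $P_\phi(g)=\sum_{\gamma\in H(F)\backslash G(F)}\phi(\gamma g)$. Since cusp forms decrease rapidly, $P_{|\phi|}$ is bounded. Let $\cL\subset L^2([G])$ be the closed span of the $P_\phi$. For $g\in G(F_S)$,
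\[\langle gP_\phi,P_\phi\rangle=\int_{H(F)\backslash G(\A)}\sum_\gamma\phi(\gamma yg)\,\ov{\phi(y)}\,dy.\]
Fix a finite place $v_1\notin S$ with $\phi_{v_1}(1)\ne0$. Replace $\phi_{v_1}$ by its restriction to $H(F_{v_1})J$, where $J$ is a small compact open subgroup fixing $\phi_{v_1}$. After dividing by the volume of $H(F_{v_1})\backslash H(F_{v_1})J$, we may take $y_{v_1}\in H(F_{v_1})$ in the integral. If $\gamma\notin H(F)$, then $\gamma y_{v_1}\notin H(F_{v_1})J$ once $J$ is small. By dominated convergence, as $J$ shrinks the expression tends to a positive multiple of $\langle g\phi_S,\phi_S\rangle$. Again $Y$ is weakly contained in $\cL$.

\emph{Isolation.} In both cases $\cL$ is stable under the adelic group. Its component for the inertial class of $\varrho$ is cuspidal, so it is a direct sum of irreducible representations. Each of these has a cuspidal base change. Each also has a nonzero period against the given representation, by the definition of $\cL$. We thus obtain a sequence of such representations whose archimedean components converge to $D$ in the Fell topology. Their infinitesimal characters then converge to that of $D$.

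At a real place, the base change of a member of this sequence has parameter $\bigoplus_jz^{a_j}\bar z^{b_j}$ with $a_j-b_j\in\Z$. The $a_j$ form the infinitesimal character, and the pairs $(a_j,b_j)$ are permuted by $(a,b)\mapsto(-b,-a)$. The bound of Luo--Rudnick--Sarnak, in the form of \cite{MS}, gives $|\operatorname{Re}(a_j+b_j)|\le1-2/(n^2+1)$.

Far out in the sequence, $a_j$ and $-b_j$ are close to entries of the parameter of $D$. So $a_j+b_j$ is close to an integer, which must be $0$. The parameter of $D$ is regular and $-b_j$ is one of the $a_k$, so $-b_j=a_j$. Hence $2a_j\in\Z$, and the $a_j$ are exactly the entries of the parameter of $D$. The archimedean component thus lies in the finite $L$-packet of $D$. Points of the unitary dual are closed, so it eventually equals $D$. The base change is then cuspidal, conjugate self-dual and regular algebraic, so it is everywhere tempered \cite{Car}.
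\end{proof}

\subsection{Completion of the proof}
Propositions \ref{prop:step} and \ref{prop:exist} give two operations on good representations.

\smallskip
\noindent\textbf{Down.} Let $\Pi$ have all $(-+)$-gaps at least $2$. Suppose that at each real place its signs begin with $+$ or end with $-$, and choose such an entry to delete. By weak approximation, $V$ contains a line $L$ with the chosen signs. We obtain a regular $\Pi'$ of rank $n-1$ with $e(\Pi')\sim e(\Pi)$. If $\Pi$ is regular, all $(+-)$-gaps of $\Pi'$ are at least $2$.

\smallskip
\noindent\textbf{Up.} Let $\Pi'$ have all $(+-)$-gaps at least $2$. Take $L$ totally positive. At each real place put $\lambda_j=\lambda'_j-\eps_j/2$, and add a large first entry of sign $+$. We obtain a regular $\Pi$ of rank one higher, with $e(\Pi)\sim e(\ov{\Pi'})^{-1}$. If $\Pi'$ is regular, all $(-+)$-gaps of $\Pi$ are at least $2$.

\begin{lem}\label{lem:regular}
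If $\Pi$ is good and regular, and all its $(-+)$-gaps are at least $2$, then $e(\Pi)\sim1$.
\end{lem}
\begin{proof}
We use induction on $n$; the case $n=1$ is known. Suppose first that the signs begin with $+$ at every real place. Then Down gives $\Pi'$ with $e(\Pi')\sim e(\Pi)$, and the induction hypothesis applies to $\ov{\Pi'}$.

In general, apply Up to $\ov\Pi$, obtaining $\Pi_1$. Then apply Down to $\Pi_1$ as follows. At a place where the signs of $\Pi$ begin with $-$, those of $\Pi_1$ end with $-$, and we delete the last entry. At the other places we delete the first entry. Let $\Pi_2$ be the complex conjugate of the result. It has rank $n$, it satisfies the hypotheses of the lemma, and
\[e(\Pi_2)\sim e(\Pi_1)^{-1}\sim e(\Pi).\]
At places of the first kind, the signs $(-,\eps_2,\dots,\eps_n)$ have become $(\eps_2,\dots,\eps_n,+)$. At the other places they are unchanged. After at most $n$ repetitions, the signs begin with $+$ everywhere.
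\end{proof}

\begin{prop}\label{prop:main}
If $\Pi$ is good and all its $(-+)$-gaps are at least $3$, then $e(\Pi)\sim1$.
\end{prop}
\begin{proof}
Apply Up to $\ov\Pi$. The result $\Pi_1$ is regular, and its $(+-)$-gaps are at least $2$. So $e(\Pi)\sim e(\Pi_1)^{-1}\sim e(\ov{\Pi_1})\sim1$ by Lemma \ref{lem:regular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} in case \textup{(a)}]
The representations $\Pi_{\min}$ and $\ov{\Pi_{\max}}$ are good and lower. Their $(-+)$-gaps are positive integers of the form $|\langle\lambda,\alpha^\vee\rangle|$ with $\alpha$ noncompact, so they are at least $3$. Proposition \ref{prop:main} gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof that Theorem \ref{thm2} implies Theorem \ref{thm1}]
The spaces $\cH^{i_{\min}}$ and $\cH^{i_{\max}}$ are $\Qb$-forms of $\Pi_f$, and $\wedge^\delta\cM^*$ is a line. So there is an equivariant isomorphism $\wedge^\delta\cM^*\otimes\cH^{i_{\min}}\to\cH^{i_{\max}}$ over $\Qb$. By Schur's lemma it multiplies squared lengths by a constant, and this constant is
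\[\sim(\vol\cM)^2\,Q(\Pi_{\max})/Q(\Pi_{\min}).\]
It is algebraic by Theorem \ref{thm2} and Proposition \ref{prop:hodge}(2). Dividing the isomorphism by its square root gives an isometry.
\end{proof}

\begin{rmk}\label{rmk:two}
If the $(-+)$-gaps in Proposition \ref{prop:main} are only assumed to be at least $2$, then $\Pi_1$ is still regular. So the value $2$ may be allowed in (a) if one grants $Q(\Pi_1)\sim x(\Pi_1)$ for all regular $\Pi_1$. A factorization of this kind is expected from the Tate conjecture; see \cite{GHL}.
\end{rmk}

\section{Evidence II: The case of $\UU(2,1)$ in all weights}\label{s4}

We now assume (b). Replacing $\Pi$ by $\ov\Pi$ if necessary, we may suppose that $\Pi_{\min}$ has parameter $(c+g,c,c)$ with signs $(+,+,-)$, where $g\ge1$. Then $\ov{\Pi_{\max}}$ has parameter $(-c,-c,-c-g)$ with signs $(+,-,+)$. Deleting its first entry links it to
\[\lambda'=(-c-\tfrac12,\,-c-g+\tfrac12),\quad\text{with signs }(-,+).\]
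For $g=1$ this parameter is irregular, and Proposition \ref{prop:exist} does not apply. In that case we build the auxiliary representation from two Hecke characters.

\subsection{Central values via Fourier--Jacobi coefficients}
Let $S$ be a finite set of nonsplit primes that contains all nonsplit primes at which $E$ or $\Pi$ is ramified.

\begin{lem}\label{lem:FJ}
Suppose that $g=1$. There are distinct Hecke characters $\chi_1,\chi_2$ of $E$, restricting to $\eta$ on $\A^\times$, with the following properties:
\[\chi_{i,\infty}=(z/\bar z)^{c+\frac12},\qquad\chi_{1,p}=\chi_{2,p}\ \text{ for }p\in S,\qquad L(\tfrac12,\BC(\Pi)\otimes\chi_i^{-1})\neq0.\]
\end{lem}
\begin{proof}
Let $B=TU$ be a Borel subgroup of $G$, and let $Z$ be the center of $U$. Put $J=\UU(1)\ltimes U$, where $\UU(1)\subset T$ is the unitary group of the positive line orthogonal to a hyperbolic plane. For a nontrivial character $\psi$ of $[Z]$, the $\psi$-part of $L^2([J])$ is the sum of the Weil representations $\omega_{\psi,\chi}$, where $\chi$ runs over the Hecke characters that restrict to $\eta$. If a form in $\Pi_{\min}$ has nonzero projection to $\omega_{\psi,\chi}$, then $L(\frac12,\BC(\Pi)\otimes\chi^{-1})\neq0$, by \cite[Theorem 1.1]{BLX}.

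Let $p$ be nonsplit. By the Stone--von Neumann theorem, each twisted Jacquet module $(\Pi_p)_{Z,\psi_p}$ is a direct sum of representations $\omega_{\psi_p,\chi_p}$. The kernel of $\Pi_p\to(\Pi_p)_Z$ is nonzero. It is the sum, over the two $T$-orbits of nontrivial $\psi_p$, of the representations of $B(\Q_p)$ compactly induced from these modules. Conjugation by $T$ changes $\psi_p$ but not $\chi_p$. So for each $\chi_p$ that occurs there is a vector $f_p\ne0$ that dies in $(\Pi_p)_Z$, and that is killed by every $J$-map to an $\omega_{\psi_p,\chi'_p}$ with $\chi'_p\neq\chi_p$.

Fix such a pair $(\chi_p,f_p)$ for each $p\in S$, and for one further inert prime $\ell$. Let $f\in\Pi_{\min}$ be a nonzero factorizable form with these components and with minimal $K$-type at infinity. By weak approximation, we may translate $f$ at the remaining primes so that $f(1)\neq0$. The constant term of $f$ along $Z$ vanishes on $J(\A)$. Hence $f$ has a nonzero projection to some $\omega_{\psi,\chi}$, and $\chi$ has the prescribed components on $S\cup\{\ell\}$.

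Write $\chi_\infty=(z/\bar z)^a$. The weights of $\UU(1)$ on the archimedean Weil representation are either $a+\frac12+k$ or $a-\frac12-k$, for $k\ge0$. The representation $\Pi_{\min,\infty}$ is holomorphic, with a one-dimensional minimal $K$-type on which $\UU(1)$ has weight $c+1$. All its weights are at least $c+1$. It follows that $a=c+\frac12$.

Finally, $\Pi_\ell$ is an irreducible unramified principal series. The functions supported on the open Bruhat cell contribute $\omega\otimes\omega^\vee$ to its twisted Jacquet module, so infinitely many $\chi_\ell$ occur. Two different choices give $\chi_1$ and $\chi_2$.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem \ref{thm2} in case \textup{(b)}]
The representation $\Pi_{\min}$ has no $(-+)$-gap, so $e(\Pi_{\min})\sim1$ by Proposition \ref{prop:main}. For the same reason, $e(\ov{\Pi'})\sim1$ for every good $\Pi'$ with parameter $\lambda'$. By Proposition \ref{prop:step}, it suffices to find such a $\Pi'$ with a nonzero period against $\ov{\Pi_{\max}}$. If $g\ge2$, this is Proposition \ref{prop:exist}(1).

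Let $g=1$. By Lemma \ref{lem:FJ} and complex conjugation,
\[L(\tfrac12,\BC(\Pi)^\vee\times(\chi_1\boxplus\chi_2))\neq0.\]
The global Gan--Gross--Prasad conjecture, proved in \cite{BCZ}, now gives Hermitian spaces $V'\subset V''=V'\oplus L$ with $L$ positive, and cuspidal representations $\Pi''$ and $\Pi'$ of their unitary groups with a nonzero period. Their base changes are $\BC(\Pi)^\vee$ and $\chi_1^{-1}\boxplus\chi_2^{-1}$, so both are tempered. We identify them by the local conjecture \cite{BP15,BP20}: a tempered Vogan packet contains exactly one pair with a nonzero local integral, and at finite places root numbers determine this pair.

At infinity, Proposition \ref{prop:arch} shows that the pair is our linked pair. In particular $V''$ has signature $(2,1)$. It is therefore a positive multiple of $V$, and we identify the two unitary groups. At $p\in S$, the character of the component group attached to $\Pi''_p$ takes the values
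\[\eps(\varphi\otimes\chi_{1,p})\,\eps(\varphi\otimes\chi_{2,p}),\]
where $\varphi$ runs over the conjugate-orthogonal summands of its Langlands parameter. The two root numbers are equal signs, so the character is trivial and $\Pi''_p$ is the generic member of its packet. This member is $\ov{\Pi_p}$. At all other primes the packet is a singleton. By multiplicity one, $\Pi''=\ov{\Pi_{\max}}$, as required.
\end{proof}

\appendix
\section{The archimedean integral}\label{app}

Here $G\supset H$ are the real unitary groups of a linked pair $(\lambda,\lambda')$, and $K'=K\cap H$. We give $H$ a Haar measure for which the formal degrees $\deg(\lambda')$ are rational. Put
\[I(\lambda)=\int_H\langle hu_\lambda,u_\lambda\rangle\,\ov{\langle hu_{\lambda'},u_{\lambda'}\rangle}\,dh.\]
Integrals of this kind converge absolutely for all tempered representations of $G$ and $H$ \cite{BP20}. Complex conjugation, combined with a change of sign of the Hermitian form, exchanges the two kinds of linked pairs. So we assume that $\eps_1=+$ and that the first entry is deleted. Put $\kappa=\lambda+\rho_n$.

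\begin{prop}\label{prop:arch}
If $\lambda$ or $\lambda'$ is regular, or if $n=3$, then $I(\lambda)\in\Q^\times$. If both are regular, then
\begin{equation}\label{eq:arch}
\deg(\lambda')\,I(\lambda)=\prod_{(i,j)\ \mathrm{inversion}}\Bigl(1-\frac1{\lambda_i-\lambda_j}\Bigr)\prod_{j>1,\ \eps_j=+}\frac{\kappa_1-\kappa_j}{\lambda_1-\lambda_j}.
\end{equation}
\end{prop}
For $\UU(n-1,1)$, formula \eqref{eq:arch} agrees with \cite{Jan}. We prove it by a recursion in $\lambda$ and a passage to the limit.

\subsection{Translation}
Let $\nu=\pm e_i$. Let $W$ be the standard representation of $G$ or its dual, whichever has the weight $\nu$, and let $W_0$ be the irreducible $K$-summand that contains this weight. Give $W$ the invariant Hermitian form that is positive on $W_0$.

\begin{lem}\label{lem:trans}
Suppose that $\lambda_i$ is not tied and that $\lambda+\nu$, with the same signs, is a parameter. Let $P$ be the projection of $D_\lambda\otimes W$ onto its summand of generalized infinitesimal character $\lambda+\nu$. This summand is $D_{\lambda+\nu}$. For a unit vector $w\in\tau_{\lambda+\nu}\subset\tau_\lambda\otimes W_0$ we have
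\[\langle Pw,w\rangle=a(\lambda,\nu):=\prod_j\Bigl(1+\frac1{|\lambda_i-\lambda_j|}\Bigr)\prod_{j:\ \eps_j=\eps_i}\Bigl(1+\frac1{|\kappa_i-\kappa_j|}\Bigr)^{-1}.\]
In both products $j>i$ if $\nu=e_i$, and $j<i$ if $\nu=-e_i$. If $\lambda$ is regular, then $D_\lambda\otimes W$ is a direct sum of tempered representations.
\end{lem}
\begin{proof}
By complex conjugation we may assume that $\nu=e_i$. Let $Y_\lambda$ be the Verma module generated by a vector $m$ of lowest weight $\lambda+\rho$. It is irreducible, and it has an invariant Hermitian form with $\langle m,m\rangle=1$. The $\fk$-Verma module $U(\fk)m$ has lowest weight $\kappa+\rho_c$. It is also irreducible, so it is an orthogonal direct summand.

Let $\Gamma$ be the derived Zuckerman functor in the middle degree. It sends $Y_\lambda$ to $D_\lambda$ and $U(\fk)m$ to $\tau_\lambda$. It commutes with tensoring by $W$, with projection to an infinitesimal character, and with restriction to $\fk$ \cite{KV}. The module $Y_\lambda\otimes W$ has a filtration with quotients $Y_{\lambda+e_j}$. On these, the operator $\Omega=\sum E_{ab}\otimes E_{ba}$ has the eigenvalues $l_j=\lambda_j-\frac{n-1}2$. This identifies the image of $P$. For regular $\lambda$ the $l_j$ are distinct and each $\lambda+e_j$ is weakly dominant, which gives the last assertion.

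Let $P_K$ be the projection of $U(\fk)m\otimes W_0$ onto its $\fk$-Verma summand of lowest weight $\lambda+\rho+e_i$. The compression of $P$ to this summand is a scalar, and applying $\Gamma$ shows that the scalar is $\langle Pw,w\rangle$. Put $y=m\otimes e_i$. The vector $y-P_Ky$ lies in the $\fk$-Verma summands of lowest weights $\lambda+\rho+e_j$ with $j>i$. These are not weights of $Y_{\lambda+e_i}$, so $P$ kills $y-P_Ky$. Hence
\[\langle Py,y\rangle=\langle Pw,w\rangle\,\langle P_Ky,y\rangle.\]

We compute the two outer quantities by the method of Perelomov--Popov. Write $(t-\Omega)^{-1}=\sum A_{ab}\otimes E_{ba}$, where the $A_{ab}\in U(\fg)[[t^{-1}]]$ transform like the $E_{ab}$. Then $A_{ab}m=0$ for $a>b$, and $A_{aa}m=r_a(t)m$ for a scalar series $r_a$. For $b>a$ we have $E_{ba}A_{ab}m=(r_b-r_a)m$. Applying the identity $tA_{aa}-\sum_bE_{ba}A_{ab}=1$ to $m$ gives $(t-l_a)r_a=1+\sum_{b>a}r_b$. Therefore
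\[r_i(t)=\frac1{t-l_i}\prod_{j>i}\Bigl(1+\frac1{t-l_j}\Bigr).\]
The residue at $t=l_i$ is $\langle Py,y\rangle$, and it equals the first product in $a(\lambda,\nu)$. The same computation for $\fk$, with $\kappa$ in place of $\lambda$, gives $\langle P_Ky,y\rangle$.
\end{proof}

\begin{lem}\label{lem:rec}
Let $i\ge2$ and $\nu=-\eps_ie_i$. Suppose that $\lambda$ and $\lambda+\nu$ are lower parameters, and that $\lambda$ or $\lambda'+\nu$ is regular. Then
\[\dim\tau_{\lambda'+\nu}\cdot a(\lambda,\nu)\,I(\lambda+\nu)=\dim\tau_{\lambda'}\cdot a(\lambda'+\nu,-\nu)\,I(\lambda).\]
\end{lem}
\begin{proof}
The index $i$ is tied neither in $\lambda$ nor in $\lambda'+\nu$, since otherwise $\lambda+\nu$ or $\lambda'$ would fail to be decreasing. So Lemma \ref{lem:trans} applies on both sides.

Let $W'\subset W$ be the standard representation of $H$ or its dual, and put $W'_0=W_0\cap W'$. View $\tau_{\lambda'}$ and $\sigma_{\lambda'}$ as the $K'$-spans of $u_\lambda$ and $s_\lambda$. Let $w$ and $s$ be unit highest weight vectors of $\tau_{\lambda+\nu}\subset\tau_\lambda\otimes W_0$ and of $\sigma_{\lambda+\nu}\subset\sigma_\lambda\otimes W_0$. The compact root vectors $E_{1j}$ kill $\tau_{\lambda'}$, $\sigma_{\lambda'}$ and $W'_0$. Hence $w\in\tau_{\lambda'}\otimes W'_0$ and $s\in\sigma_{\lambda'}\otimes W'_0$.

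Put $D'=D_{\lambda'+\nu}$. On $D_\lambda\otimes W\otimes\ov{D'}$ consider the Hermitian form
\[\mathcal B(y,y')=\int_H\langle hy,y'\rangle\,dh.\]
It converges absolutely, because either $D_\lambda\otimes W$ or $W\otimes\ov{D'}$ is a sum of tempered representations. It is $(\fh,K')$-invariant in each variable. Let $\iota$ be a unit vector in the line of $K'$-invariants of $\tau_{\lambda'}\otimes W'_0\otimes\ov{\tau_{\lambda'+\nu}}$. Let $P$ be the projection of $D_\lambda\otimes W$ onto $D_{\lambda+\nu}$, and $P'$ that of $W'\otimes\ov{D'}$ onto $\ov{D_{\lambda'}}$. We claim that every $(\fh,K')$-invariant functional $\ell$ satisfies
\begin{equation}\label{eq:claim}
\ell(P\iota)=\ell(\iota)=\ell(P'\iota).
\end{equation}

Since $\nu=-\eps_ie_i$, the space $W_0$ is killed by $\fp_-$. So $z_\lambda\otimes1$ restricts to a cocycle $z\in C^{q_\lambda}(\sigma_{\lambda+\nu},D_\lambda\otimes W)$. The vector $z(s\otimes\xi_\lambda)$ is a highest weight vector. Its component along the weight $\nu$ of $W_0$ is a nonzero multiple of $u_\lambda$, so the vector is a nonzero multiple of $w$.

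An invariant functional is the same as an $(\fh,K')$-map $T:D_\lambda\otimes W\to D'$, and its value at $\iota$ is proportional to $\langle Tw,u_{\lambda'+\nu}\rangle$. Restricting $T\circ z$ gives a cocycle in $C^{q_\lambda}(\sigma_{\lambda'+\nu},D')$. If this cocycle is a coboundary, then it is zero by (C1), and the functional kills $\iota$.

For the functional $\ell\circ(1-P)$ this is the case, because $(1-P)z$ is a coboundary by (C2). The functional $\ell\circ(1-P')$ corresponds to a map $T':D_\lambda\to D'\otimes W'^\vee$, whose image lies in a summand with no constituent of infinitesimal character $\lambda'$. By (C2), the restriction of $T'\circ z_\lambda$ to $\sigma_{\lambda'}$ is a coboundary for $H$. Contraction with $W'_0$ commutes with the differential, so the restriction of $T\circ z$ is again a coboundary. This proves \eqref{eq:claim}.

It follows that $\mathcal B(P\iota,P\iota)=\mathcal B(\iota,\iota)=\mathcal B(P'\iota,P'\iota)$. Up to a scalar of absolute value one, $\iota$ is $(\dim\tau_{\lambda'+\nu})^{1/2}$ times the $K'$-average of $w\otimes\bar u_{\lambda'+\nu}$. By Lemma \ref{lem:trans},
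\[\langle hPw,Pw\rangle=a(\lambda,\nu)\langle hu_{\lambda+\nu},u_{\lambda+\nu}\rangle.\]
So $\mathcal B(P\iota,P\iota)$ is the left side of the asserted identity. In the same way $\mathcal B(P'\iota,P'\iota)$ is the right side.
\end{proof}

\subsection{Evaluation}
\begin{proof}[Proof of Proposition \ref{prop:arch}]
Subtracting $e_n,e_{n-1},\dots,e_k$ from $\lambda$ in turn increases $\lambda_{k-1}-\lambda_k$ by one, and along the way no difference of consecutive entries falls below its initial value. If $\lambda$ or $\lambda'$ is regular, this regularity is preserved. So Lemma \ref{lem:rec} applies to every step, read in one direction or the other. If $n=3$ and neither is regular, then $\lambda=(c,c,c-1)$ with signs $(+,-,+)$. In this case the lemma applies to $\nu=-e_3$, and $\lambda'+\nu$ is regular. All coefficients in the lemma are positive rational numbers. It therefore suffices to prove \eqref{eq:arch}.

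Let $\lambda$ and $\lambda'$ be regular, and put $p(\lambda)=\deg(\lambda')I(\lambda)$. The formulas of Harish-Chandra and Weyl for $\deg(\lambda')$ and $\dim\tau_{\lambda'}$ give
\[\frac{\deg(\lambda'+\nu)}{\deg(\lambda')}\cdot\frac{\dim\tau_{\lambda'}}{\dim\tau_{\lambda'+\nu}}\cdot a(\lambda'+\nu,-\nu)=a(\lambda',\nu).\]
So Lemma \ref{lem:rec} reads $a(\lambda,\nu)\,p(\lambda+\nu)=a(\lambda',\nu)\,p(\lambda)$. The right side $p_0(\lambda)$ of \eqref{eq:arch} satisfies the same recursion. Indeed, an inversion involving $i$ with difference $g$ contributes $g^2/(g^2-1)$ both to $a(\lambda',\nu)/a(\lambda,\nu)$ and to $p_0(\lambda+\nu)/p_0(\lambda)$. Pairs of equal sign contribute $1$, except for $(1,i)$, whose two contributions also agree.

Thus $p/p_0$ is constant along the steps above. Let $g_0$ be the least difference of consecutive entries of $\lambda$. We can make $g_0$ as large as we like, and $p_0\to1$ as $g_0\to\infty$. It remains to show that $p\to1$ as well.

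For large $g_0$ the representation $D_{\lambda'}$ is integrable. Then $p(\lambda)$ is the squared norm of the projection of $u_\lambda$ onto the $D_{\lambda'}$-isotypic part of $D_\lambda|_H$. Let $\mathcal C_G=\sum E_{ab}E_{ba}$ be the Casimir element. In any unitary representation, a unit $K$-highest weight vector $u$ of weight $\lambda+\rho_n-\rho_c$ satisfies
\[\langle\mathcal C_Gu,u\rangle=|\lambda|^2-|\rho_c-\rho_n|^2-2\sum_{i<j,\ \eps_i\neq\eps_j}\|E_{ji}u\|^2.\]
Since $\mathcal C_G$ acts on $D_\lambda$ by $|\lambda|^2-|\rho|^2$, the last sum is bounded independently of $\lambda$ for $u=u_\lambda$. The same identity for $H$ then gives $\langle\mathcal C_Hu_\lambda,u_\lambda\rangle=|\lambda'|^2+O(1)$.

Far from the walls, $D_{\lambda'}$ is the only irreducible representation of $H$ that contains $\tau_{\lambda'}$ and contains no $K'$-type obtained by subtracting a positive noncompact root $\beta$ from its highest weight \cite{HoP,Sch}. Consider any other irreducible unitary representation containing $\tau_{\lambda'}$. Parthasarathy's Dirac inequality, applied to such a $K'$-type, bounds its Casimir eigenvalue by
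\[|\lambda'-\beta|^2+O(1)\le|\lambda'|^2-2g_0+O(1).\]
Decomposing $u_\lambda$ under $H$, we obtain $(1-p(\lambda))\,g_0=O(1)$. Hence $p(\lambda)\to1$.
\end{proof}

\end{document}
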